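\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathbf M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Toric vector bundles of small rank]
{Toric vector bundles of small rank on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
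A vector bundle on $\PP^n$ is called toric if it is equivariant under the
diagonal torus. Kaneyama classified these bundles in rank at most $n$.
We classify them in rank at most $2n-2$ and show that $2n-1$ is the least
rank in which they have moduli. The main tool is a sharp lower bound for the
rank of a monad with monomial entries.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find the least rank in which toric (that is, torus-equivariant)
vector bundles on $\PP^n$ have moduli, and to list all toric bundles of smaller
rank. Kaneyama \cite{Kan1,Kan2} proved that a toric bundle of rank less than $n$
is a sum of line bundles, and that the indecomposable ones of rank $n$ are, up
to twist and duality, the cokernels of the columns
$(x_0^{c_0},\dots,x_n^{c_n})^t$; see also Klyachko \cite{Kly}. These bundles
depend on discrete data only. In general toric bundles vary in families, and
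Payne \cite{Payne} showed that on suitable toric varieties their moduli spaces
are arbitrarily singular already in rank three. On $\PP^2$ the first families
have rank three and come from triples of flags. For $n\ge3$ we know of no
earlier classification in any rank above $n$. The two questions, on the least
rank of a family and on the bundles below it, are raised for equivariant bundles
on $\PP^n$ in \cite[Problem A]{Moduli}. We answer them when the group is the
diagonal torus.

We will show that, for every $n\ge2$, the least rank is $2n-1$
(Theorem \ref{thr:families}). An indecomposable toric bundle of smaller rank is,
up to twist, the trivial line bundle, the syzygy bundle of a monomial ideal or
its dual, a member of one explicit series of bundles of rank $2n-2$, or, only on
$\PP^4$, the exterior square of one of Kaneyama's bundles
(Theorem \ref{thr:list}). To prove this, we write a toric bundle of rank
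$r<\binom n2$ as the cohomology of a minimal monad $A\to B\to C$ whose terms are
sums of line bundles of invariant divisors. On a coordinate hyperplane the monad
splits according to the multiplicity of the hyperplane in these divisors. An
induction on $n$ then gives
$$r\ge n+(n-1)+\dots+(n-m+1)-1,\qquad m=\rk A+\rk C,$$
and the last term $-1$ can be omitted if $A$ or $C$ is zero
(Theorem \ref{thr:bound} and Corollary \ref{crl:range}). Thus the size of the
monad is controlled in a range of ranks that is quadratic in $n$, although we
give a complete list only up to rank $2n-2$.

The monads that we use are due to Horrocks \cite{Hor} (see also \cite{BH,OSS}).
Without a torus action, Mohan Kumar, Peterson and Rao \cite{MPR} proved that a
non-split bundle given by such a monad has rank at least $n-1$. Splitting off
one variable at a time is the method by which Charalambous \cite{Cha} and
Santoni \cite{San} bounded the Betti numbers of multigraded modules.
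Our Lemma \ref{lmm:binom} is a version of their bound for bundles, and we do not
claim it as new. Syzygy bundles of monomial ideals have been studied for their
stability, for example in \cite{Bre}.

Section \ref{prelim} fixes the notation and describes the restriction of a toric
bundle to a coordinate hyperplane. The rank inequalities are proved in
Section \ref{sec:monads}, and the classification and the theorem on families in
Section \ref{sec:small}. Section \ref{sec:examples} contains two examples.

\section{Preliminaries}\label{prelim}

The facts collected here are standard; see \cite{Cox,Kly,OSS,Per}.

We work over an algebraically closed field $k$ of any characteristic. Let
$\La=\ZZ^{n+1}$, with basis $e_0,\dots,e_n$ and with the componentwise order.
The ring $S=k[x_0,\dots,x_n]$ is graded by $\La$, with $\deg x_i=e_i$. We regard
$\PP^n$ as the toric quotient $(\mathbb A^{n+1}\setminus0)/\mathbb G_m$, with
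torus $T=\mathbb G_m^{n+1}/\mathbb G_m$. Let $H_i$ be the hyperplane $x_i=0$,
and let $p_i$ be the point at which $x_i$ is the only nonzero coordinate.

A \emph{toric bundle} is a $T$-equivariant vector bundle on $\PP^n$. Morphisms
and direct sum decompositions are equivariant unless we say otherwise. Little is
lost by this convention: a toric bundle is indecomposable if and only if its
underlying bundle is, and two indecomposable toric bundles with isomorphic
underlying bundles differ by a character of $T$ \cite[\S1.2]{Kly}. A
\emph{family} of toric bundles over a variety $Z$ is a $T$-equivariant vector
bundle on $\PP^n\times Z$, where $T$ acts trivially on $Z$.

The toric line bundles are the bundles $\OO(\al)=\OO(\sum\al_iH_i)$, $\al\in\La$.
We call $\al$ the \emph{degree} of $\OO(\al)$, and we call
$E(\al)=E\otimes\OO(\al)$ a \emph{twist} of $E$. A morphism
$\OO(\al)\to\OO(\be)$ is a scalar multiple of the monomial $x^{\be-\al}$ if
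$\al\le\be$, and is zero otherwise. For a toric bundle $E$ put
$$H^j_*(E)=\bigoplus_{\al\in\La}H^j(\PP^n,E(\al))^T.$$
This is the usual cohomology module of $E$, with its grading refined to $\La$.
It has finite length for $0<j<n$. We write
$\Ext^j_T(E,F)=H^j(\PP^n,E^\vee\otimes F)^T$. We have $H^j_*(\OO)=0$ for
$0<j<n$, and $H^n_*(\OO)_\al\ne0$ only if all $\al_i$ are negative.

A toric bundle is \emph{split} if it is a sum of toric line bundles. By the
criterion of Horrocks, $E$ is split if and only if $H^j_*(E)=0$ for $0<j<n$.
The splitting is equivariant because the free $\La$-graded module $H^0_*(E)$
has a homogeneous basis.

Fix $i$ and identify $H_i$ with $\PP^{n-1}$. The subtorus of $T$ that fixes
$H_i$ pointwise has dimension one, and the quotient by it is the torus of $H_i$.
Its weight decomposition has the form
$$E|_{H_i}=\bigoplus_{t\in\ZZ}E_t\otimes\OO(te_i)|_{H_i},$$
where the $E_t$ are toric bundles on $H_i$. We call $t$ a \emph{level} of $E$
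along $H_i$ if $E_t\ne0$. Levels are locally constant in families. The only
level of $\OO(\al)$ is $\al_i$, and the corresponding bundle on $H_i$ is
$\OO(\al')$, where $\al'$ is obtained from $\al$ by deleting $\al_i$. The
sequence $0\to E(\al-e_i)\to E(\al)\to E(\al)|_{H_i}\to0$ gives, on invariants,
exact sequences
\begin{equation}\label{eq:les}
H^{j-1}_*(E_{-\al_i})_{\al'}\to H^j_*(E)_{\al-e_i}\xrightarrow{x_i}
H^j_*(E)_\al\to H^j_*(E_{-\al_i})_{\al'}.
\end{equation}

Let $I\ne S$ be a monomial ideal of finite colength, with minimal generators
$x^{\be_1},\dots,x^{\be_g}$. They have no common zero on $\PP^n$, so
$$Q_I=\coker\Bigl(\OO\to\bigoplus_{l=1}^g\OO(\be_l)\Bigr)$$
is a toric bundle of rank $g-1$. Its dual is the syzygy bundle of $I$. For
$c\in\ZZ_{>0}^{n+1}$ and $I=(x_0^{c_0},\dots,x_n^{c_n})$ we denote $Q_I$ by
$Q_c$. The Koszul complex shows that $H^{n-p}_*(\bigwedge^pQ_c)\ne0$ for
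$0<p<n$.

\section{Toric monads}\label{sec:monads}

We first show that a toric bundle of small rank has no cohomology in the degrees
$2,\dots,n-2$. We then represent the bundles with this property by monads and
bound their rank from below.

\begin{lmm}\label{lmm:binom}
Let $E$ be a toric bundle on $\PP^n$ with $H^j_*(E)\ne0$. Then
$\rk E\ge\binom nj$. If equality holds and $0<j<n$, then $E$ is a twist of
$\bigwedge^{n-j}Q_c$ for some $c$.
\end{lmm}

\begin{proof}
We use induction on $n$. For $j=0$ and $j=n$ the inequality is trivial, and
equality means that $E$ is a line bundle. Let $0<j<n$ and $N=H^j_*(E)$. Fix $i$,
and let $u_i$ and $v_i$ be the least and the greatest value of $\al_i$ with
$N_\al\ne0$. Applying \eqref{eq:les} with $\al_i=u_i$ and with $\al_i=v_i+1$,
we get
\begin{equation}\label{eq:two}
H^j_*(E_{-u_i})\ne0,\qquad H^{j-1}_*(E_{-v_i-1})\ne0.
\end{equation}
These two levels are distinct, so
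$\rk E\ge\binom{n-1}j+\binom{n-1}{j-1}=\binom nj$.

Suppose that equality holds. Then, for each $i$, there are no other levels along
$H_i$, and equality holds for both bundles in \eqref{eq:two}. By induction they
have no intermediate cohomology outside the degrees $j$ and $j-1$, respectively.
Assume that $H^l_*(E)\ne0$ with $0<l<n$ and $l\ne j$. The first paragraph,
applied to $l$, must produce the same two levels, so \eqref{eq:two} holds with
$l$ in place of $j$. This forces $l=n-1$ and $l-1=0$. Hence $n=2$ and $l=j=1$,
a contradiction. So $N$ is the only intermediate cohomology module of $E$.

By \eqref{eq:les}, the map $x_i\colon N_{\al-e_i}\to N_\al$ is bijective for
$u_i<\al_i\le v_i$. Therefore $N$ is a sum of $s\ge1$ copies of a shift of
$R=S/(x_0^{c_0},\dots,x_n^{c_n})$, where $c_i=v_i-u_i+1$. Put $M=H^0_*(E)$ and
$p=n-j$. By local duality, $\Ext^l_S(M,S)=0$ for $l\ne0,p$, and $\Ext^p_S(M,S)$
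is again a sum of $s$ copies of a shift of $R$. Dualizing the minimal
$\La$-graded free resolution $F_\bullet$ of $M$, we get an exact sequence
$$0\to M^*\to F_0^*\to\dots\to F_p^*\to\Ext^p_S(M,S)\to0.$$
Every graded free resolution is the sum of the minimal one and a trivial
complex, and $R$ is minimally resolved by the Koszul complex. Hence $E^\vee$ is
the sum of a split bundle and $s$ copies of a twist of $\bigwedge^pQ_c^\vee$.
Comparing the ranks, we see that $s=1$ and that the split summand is zero.
\end{proof}

\begin{dfn}
A \emph{toric monad} is a complex
$$\MM:\quad A\xrightarrow{\ a\ }B\xrightarrow{\ b\ }C$$
of split toric bundles such that $a$ is injective and $b$ is surjective on every
fibre. Its \emph{cohomology} is the toric bundle $\ker b/\im a$, its \emph{rank}
is the rank of this bundle, and its \emph{size} is $\rk A+\rk C$. It is
\emph{minimal} if no entry of $a$ or $b$ is a nonzero constant. We put
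$\eps(\MM)=1$ if both $A$ and $C$ are nonzero, and $\eps(\MM)=0$ otherwise.
\end{dfn}

The next statement is the equivariant form of the construction of Horrocks.

\begin{prp}\label{prp:monad}
Let $n\ge2$ and let $E$ be a toric bundle with $H^j_*(E)=0$ for $2\le j\le n-2$.
Then $E$ is the cohomology of a minimal toric monad, and for $n=2$ one can take
$C=0$. For $n\ge3$ and any such monad, $\rk C$ and $\rk A$ are the minimal
numbers of generators of $H^1_*(E)$ and $H^1_*(E^\vee)$, respectively.
\end{prp}

\begin{proof}
Homogeneous generators of $H^1_*(E)$ define an equivariant extension
$$0\to E\to E'\to C\to0$$
with $C$ split. We have $H^j_*(E')=0$ for $1\le j\le n-2$. For $n=2$ this
condition is empty, and we take $C=0$ instead. Homogeneous generators of
$H^1_*(E'^\vee)$ define an extension
$$0\to A\to B\to E'\to0$$
with $A$ split and $H^1_*(B^\vee)=0$. Then $H^{n-1}_*(B)=0$ by Serre duality,
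and $H^j_*(B)$ embeds in $H^j_*(E')=0$ for $1\le j\le n-2$. So $B$ is split, and
$A\to B\to C$ is a toric monad with cohomology $E$. A nonzero constant entry
splits off a summand $\OO(\al)\xrightarrow{\sim}\OO(\al)$ of the complex.
After removing such summands the monad is minimal.

For $n\ge3$ we have
$H^1_*(E)=H^1_*(\ker b)=\coker\bigl(H^0_*(B)\to H^0_*(C)\bigr)$. By minimality
this module needs $\rk C$ generators. The dual monad gives the claim about $A$.
\end{proof}

For integers $n,m\ge0$ put
$$f(n,m)=\sum_{l=0}^{m-1}\max(n-l,0).$$
This function is nondecreasing and concave in $m$. It equals $mn-\binom m2$ for
$m\le n$, and $\binom{n+1}2$ for $m\ge n$.

\begin{thr}\label{thr:bound}
Let $\MM$ be a minimal toric monad on $\PP^n$, $n\ge1$, of rank $r$ and size
$m$. Then
$$r\ge f(n,m)-\eps(\MM).$$
\end{thr}

\begin{proof}
We may assume that $m\ge1$. Let $A_t,B_t,C_t$ be the sums of those summands
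$\OO(\al)$ of $A,B,C$ for which $\al_n=t$. An entry between summands with
different values of $\al_n$ is divisible by $x_n$, and the other entries do not
involve $x_n$. Therefore $\MM|_{H_n}$ is the direct sum of the complexes
$\MM_t\otimes\OO(te_n)|_{H_n}$, where $\MM_t$ is a minimal toric monad on $H_n$
formed from $A_t,B_t,C_t$. Let $r_t\ge0$ and $m_t$ be its rank and size, and let
$\eps_t=\eps(\MM_t)$. Then $r=\sum r_t$ and $m=\sum m_t$.

Let $L=\{t\mid m_t>0\}$, and let $u$ and $v$ be the least and the greatest
element of $L$. The only entries that do not vanish at $p_n$ are the nonzero
multiples of positive powers of $x_n$. So $a$ maps the fibre of $A_v$ at $p_n$
injectively into the fibre of $\bigoplus_{t>v}B_t$. Similarly, the fibre of
$\bigoplus_{t<u}B_t$ surjects onto the fibre of $C_u$. Since $r_t=\rk B_t$ for
$t\notin L$, we obtain
\begin{equation}\label{eq:main}
r\ge\rk A_v+\rk C_u+\sum_{t\in L}r_t.
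\end{equation}
If $\eps(\MM)=0$, then $\rk A_v+\rk C_u\ge1$. As $f(1,m)=1$, this proves the
theorem for $n=1$.

Let $n\ge2$. By induction, $r_t\ge f(n-1,m_t)-\eps_t$. If $u=v$, then
\eqref{eq:main} gives
$$r\ge m+f(n-1,m)-\eps(\MM)\ge f(n,m)-\eps(\MM).$$

Let $u<v$. For $p,q\ge1$, concavity and the identity $f(n,l+1)=n+f(n-1,l)$ give
\begin{equation}\label{eq:ends}
f(n-1,p)+f(n-1,q)\ge f(n-1,1)+f(n-1,p+q-1)=f(n,p+q)-1.
\end{equation}
For $p\ge1$ and $q\ge2$ we also have
\begin{equation}\label{eq:middle}
f(n-1,p)-1\ge f(n-2,p)\ge f(n,p+q)-f(n,q).
\end{equation}
By \eqref{eq:ends}, $r_u+r_v\ge f(n,m_u+m_v)-1-\eps_u-\eps_v$. We add the
remaining terms $r_t$, $t\in L$, one at a time and use \eqref{eq:middle} with
$p=m_t$, where $q$ is the sum of the sizes already counted. Together with
\eqref{eq:main} this gives
$$r\ge f(n,m)-1+(\rk A_v-\eps_v)+(\rk C_u-\eps_u).$$
Both brackets are nonnegative. If $\eps(\MM)=0$, then $\eps_u=\eps_v=0$ and the
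sum of the brackets is at least $1$.
\end{proof}

\begin{crl}\label{crl:range}
Let $n\ge3$ and let $E$ be a toric bundle on $\PP^n$ of rank $r<\binom n2$. Then
$E$ is the cohomology of a minimal toric monad of size $m<n$, and
$$r\ge mn-\binom m2-1.$$
In particular, $m\le2$ whenever $n\ge6$ and $r\le3n-5$.
\end{crl}

\begin{proof}
By Lemma \ref{lmm:binom}, Proposition \ref{prp:monad} applies to $E$. The rest
follows from Theorem \ref{thr:bound}, since $f(n,n)-1\ge\binom n2$ and
$f(n,3)-1=3n-4$. For the last claim, note that $3n-5<\binom n2$ for $n\ge6$.
\end{proof}

To construct families we will use monads of the following shape:
\begin{equation}\label{eq:shape}
\OO\xrightarrow{\ ((x^\be)_\be;\,0)^t\ }
\bigoplus_{\be\in J}\OO(\be)\oplus\bigoplus_{\gamma\in J'}\OO(\gamma)
\xrightarrow{\ ((\la_\be x^{d-\be})_\be;\,(x^{d-\gamma})_\gamma)\ }\OO(d).
\end{equation}
Here $J,J'\subset\La$ are disjoint finite sets, $\be\ge0$ for $\be\in J$, and
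$\gamma\le d$ for $\gamma\in J'$. The vector $\la\in k^J$ is nonzero, its
coordinates sum to zero, and $\la_\be=0$ unless $\be\le d$. Whenever
\eqref{eq:shape} is a monad, we denote its cohomology by $E^\la$.

\begin{lmm}\label{lmm:hom}
Suppose that the elements of $J\cup J'$ are pairwise incomparable, and that
either $n\ge3$, or $n=2$ and $d$ has a zero coordinate. Then
$\Hom_T(E^\la,E^\la)=k$, and $\Hom_T(E^\la,E^\mu)=0$ if $\la$ and $\mu$ are not
proportional.
\end{lmm}

\begin{proof}
Write $A,B,C$ for the three terms and $K^\la$ for the kernel of the second map.
The hypothesis gives $\Ext^2_T(C,A)=0$. Since $\Ext^1_T(B,A)=0$, it follows that
$\Ext^1_T(K^\la,A)=0$. So a morphism $E^\la\to E^\mu$ lifts to $K^\la\to K^\mu$.
The lift extends to $B\to B$, because $\Ext^1_T(C,B)=0$. Thus every morphism
comes from a morphism of monads.

As the degrees are incomparable, a morphism of monads acts on $B$ diagonally.
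Let it act by $y\in k$ on $A$ and by $z\in k$ on $C$. The two squares commute
exactly when it acts by $y$ on the summands indexed by $J$, by $z$ on those
indexed by $J'$, and $y\mu=z\la$. This gives $y=z$ if $\mu=\la$, and $y=z=0$ if
$\la$ and $\mu$ are not proportional.
\end{proof}

\section{Bundles of small rank}\label{sec:small}

Throughout this section $n\ge2$. Besides the bundles $Q_I$, the classification
involves one more series. Choose positive integers $c=(c_0,\dots,c_n)$ and
$c'=(c'_2,\dots,c'_n)$, and put $d=c_0e_0+c_1e_1$. Consider
$$\OO\xrightarrow{\ a\ }\bigoplus_{i=0}^n\OO(c_ie_i)\oplus
\bigoplus_{i=2}^n\OO(d-c'_ie_i)\xrightarrow{\ b\ }\OO(d),$$
where
\begin{align*}
a&=(x_0^{c_0},\ x_1^{c_1},\ x_2^{c_2},\dots,x_n^{c_n};\ 0,\dots,0)^t,\\
b&=(x_1^{c_1},\ -x_0^{c_0},\ 0,\dots,0;\ x_2^{c'_2},\dots,x_n^{c'_n}).
\end{align*}
Both maps are nowhere zero and $ba=0$. So this is a minimal toric monad of rank
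$2n-2$. We denote its cohomology by $N_{c,c'}$.

\begin{thr}\label{thr:list}
Up to twists and permutations of the coordinates, the indecomposable toric
bundles on $\PP^n$ of rank at most $2n-2$ are precisely the following:
\begin{enumerate}
\item the line bundle $\OO$;
\item the bundles $Q_I$ and $Q_I^\vee$, where $I\ne S$ is a monomial ideal of
finite colength with at most $2n-1$ minimal generators;
\item for $n\ge3$, the bundles $N_{c,c'}$;
\item for $n=4$, the bundles $\bigwedge^2Q_c$.
\end{enumerate}
\end{thr}

\begin{proof}
Let $E$ be indecomposable of rank $r$, with $2\le r\le2n-2$. If $H^j_*(E)\ne0$
for some $2\le j\le n-2$, then $n\ge4$ and
$\binom n2\le\binom nj\le r\le2n-2$ by Lemma \ref{lmm:binom}. This forces $n=4$,
$j=2$ and $r=6$, and the same lemma gives case (4).

Otherwise $E$ is the cohomology of a minimal toric monad $\MM$ of size $m\ge1$,
with $C=0$ if $n=2$. We have $f(n,2)=2n-1$, and $f(n,3)-1=3n-4>2n-2$ for
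$n\ge3$. By Theorem \ref{thr:bound}, either $m=1$, or $n\ge3$, $\rk A=\rk C=1$
and $r=2n-2$.

Let $m=1$. After dualizing and twisting we can assume that $A=\OO$ and $C=0$.
The entries of $a$ generate a monomial ideal $I\ne S$ of finite colength. If a
nonzero entry divides another one, the latter can be cleared by an automorphism
of $B$. A zero entry would split off a line bundle from $E$. So the entries are,
up to scalars, the minimal generators of $I$, and $E\simeq Q_I$.

In the remaining case we can assume that $A=\OO$ and $C=\OO(d)$. The bundle $B$
has $2n$ summands. As $a$ does not vanish at $p_i$, there is a summand $U_i$ of
$B$ whose entry in $a$ is a nonzero multiple of a positive power of $x_i$. In
the same way there is a summand $W_i$ whose entry in $b$ has this form. The
summands $U_0,\dots,U_n$ are distinct, and so are $W_0,\dots,W_n$. Hence there
are at least two pairs $(i,j)$ with $U_i=W_j$. For each such pair,
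$$d=pe_i+qe_j\quad\text{with }p,q>0.$$
If $d$ had only one nonzero coordinate, there would be at most one pair.
So, after permuting the coordinates, $d=c_0e_0+c_1e_1$ with $c_0,c_1>0$, and
there are exactly two coincidences:
$$U_0=W_1=\OO(c_0e_0),\qquad U_1=W_0=\OO(c_1e_1).$$
The chosen summands therefore exhaust $B$. For $i\ge2$ we have
$U_i=\OO(c_ie_i)$ and $W_i=\OO(d-c'_ie_i)$ with $c_i,c'_i>0$. Since $d_i=0$,
there are no nonzero morphisms $U_i\to C$ or $A\to W_i$. The relation $ba=0$
thus involves only $U_0$ and $U_1$. After rescaling the summands, $\MM$ becomes
the monad of $N_{c,c'}$.

It remains to show that the listed bundles are indecomposable. The minimal free
resolution of $H^0_*(Q_I)$ has a single relation. So in a decomposition of $Q_I$
into two nonzero summands, one summand would be split. Then $I$, the ideal of
entries of this relation, would be generated by fewer elements, which is
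impossible. The bundle $N_{c,c'}$, $n\ge3$, has intermediate cohomology exactly
in the degrees $1$ and $n-1$. By Lemma \ref{lmm:binom}, a non-split toric bundle
has rank at least $n$, so only one indecomposable summand of $N_{c,c'}$ is
non-split. This summand carries both cohomology modules, and by
Proposition \ref{prp:monad} and Theorem \ref{thr:bound} its rank is at least
$2n-2$. Finally, on $\PP^4$ some indecomposable summand of $\bigwedge^2Q_c$ has
$H^2_*\ne0$, and its rank is at least $6$ by Lemma \ref{lmm:binom}.
\end{proof}

\begin{rmr}
All bundles in (2)--(4) have rank at least $n$. So an arbitrary toric bundle of
rank at most $2n-2$ is the sum of a split bundle and at most one of them, up to
twist and permutation. In rank at most $n$ we recover the theorem of Kaneyama.
\end{rmr}

\begin{rmr}\label{rmr:levels}
Let $\MM$ be a minimal toric monad with cohomology $E$, and suppose that $n\ge3$
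or $\eps(\MM)=0$. By Theorem \ref{thr:bound}, every nonzero piece $\MM_t$ of its
restriction to a hyperplane $H_i$ has positive rank. Hence, for every summand
$\OO(\al)$ of $A$, $B$ or $C$, the integer $\al_i$ is a level of $E$ along $H_i$.
\end{rmr}

\begin{thr}\label{thr:families}
The least rank in which toric bundles on $\PP^n$ have moduli is $2n-1$. More
precisely:
\begin{enumerate}
\item a family of toric bundles of rank at most $2n-2$ contains only finitely
many isomorphism classes;
\item for every $r\ge2n-1$ there is a family of indecomposable toric bundles of
rank $r$, over an irreducible variety of dimension $r-2n+2$, whose members are
pairwise non-isomorphic, even as ordinary vector bundles.
\end{enumerate}
\end{thr}

\begin{proof}
(1) The levels of the members of a family, and so of their summands, lie in a
finite set. The bundles in cases (1)--(3) of Theorem \ref{thr:list}, and their
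twists and permutations, are determined by the degrees of the summands in their
monads. By Remark \ref{rmr:levels} there are finitely many possibilities for
these degrees. In case (4), the levels of $(\bigwedge^2Q_c)(\al)$ along $H_i$
are $\al_i$ and $\al_i+c_i$, and they determine $\al$ and $c$.

(2) Put $s=r-2n+3\ge2$. In \eqref{eq:shape} take $d=se_0+se_1$ and
$$J=\{\be_0,\dots,\be_s\}\cup\{e_2,\dots,e_n\},\qquad
J'=\{d-e_2,\dots,d-e_n\},$$
where $\be_l=(s-l)e_0+le_1$. Let $\la$ have nonzero coordinates
$\la_0,\dots,\la_s$ at $\be_0,\dots,\be_s$, with $\la_0=1$ and $\sum\la_l=0$,
and let its other coordinates be zero. Such vectors form an irreducible variety
of dimension $s-1=r-2n+2$. Each of the two maps has nonzero multiples of
$x_0^s,x_1^s,x_2,\dots,x_n$ among its entries. So we get a family of monads of
rank $(s+1)+2(n-1)-2=r$.

The elements of $J\cup J'$ are pairwise incomparable, and $d_2=0$. By
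Lemma \ref{lmm:hom}, the toric bundles $E^\la$ are indecomposable and pairwise
non-isomorphic. They all have the same levels, whereas a nontrivial character of
$T$ shifts the levels along some $H_i$. So no two of them differ by a character,
and the underlying bundles are pairwise non-isomorphic as well.
\end{proof}

For $r=2n-1$ this family has one parameter. For $n\ge5$ that is the most that
can occur.

\begin{prp}\label{prp:one}
Let $n\ge5$. The toric bundles on $\PP^n$ of rank $2n-1$ with given levels are
contained in finitely many families of dimension at most one.
\end{prp}

\begin{proof}
We have $2n-1<\binom n2$ and $2n-1<3n-4$. By Corollary \ref{crl:range}, such a
bundle is the cohomology of a minimal toric monad of size $m\le2$. By
Remark \ref{rmr:levels} there are finitely many choices for the degrees of the
summands, so we only have to normalize the coefficients of the entries. If
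$m\le1$, rescaling makes all of them $0$ or $1$. Let $m=2$, so that
$\rk B=2n+1$.

Suppose that $\rk A=\rk C=1$. We can assume that $A=\OO$ and $C=\OO(d)$. Choose
$U_i$ and $W_i$ as in the proof of Theorem \ref{thr:list}. There is at least one
coincidence $U_i=W_j$, so $d$ has at most two nonzero coordinates. For every $i$
with $d_i=0$, the entries $U_i\to C$ and $A\to W_i$ vanish. This gives at least
$2n-2$ summands of $B$ with only one nonzero entry, and leaves at most three
summands with two. After rescaling, all coefficients are $0$ or $1$, except the
coefficients of $b$ on these summands. The latter sum to zero and matter only up
to a common factor, so at most one parameter remains.

By duality it remains to treat $A=\OO(\al)\oplus\OO(\be)$ and $C=0$. As $a$ has
rank two at $p_i$, there are distinct summands $U_i,V_i$ of $B$ such that the
entries $\OO(\al)\to U_i$ and $\OO(\be)\to V_i$ are nonzero multiples of
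positive powers of $x_i$. Counting the summands, we get $U_i=V_j$ for some
$i\ne j$. Then $\be-\al=pe_i-qe_j$ with $p,q>0$. This determines the pair
$(i,j)$, so there is just one coincidence and the chosen summands exhaust $B$.
For $l\ne i$ the entry $\OO(\be)\to U_l$ vanishes, because $\be_i>\al_i$. For
$l\ne j$ the entry $\OO(\al)\to V_l$ vanishes, because $\al_j>\be_j$. So only
one summand of $B$ has two nonzero entries, and rescaling makes all coefficients
$0$ or $1$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thr:bound} is sharp. The second one
shows that the number of parameters jumps immediately after rank $2n-1$.

\subsection{Multiplication by a linear form}
Let $1\le m\le n$, and put
$$A=\bigoplus_{j=0}^{m-1}\OO(e_j),\qquad
B=\bigoplus_{j=0}^{m-1}\bigoplus_{i=j}^n\OO(e_i+e_j),\qquad C=0.$$
Let $a$ map $\OO(e_j)$ to $\OO(e_i+e_j)$ by $x_i$, for every $i=0,\dots,n$. At a
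point $x\in\PP^n$ this is the multiplication by $\sum x_iy_i$ on the span of
$y_0,\dots,y_{m-1}$ in the polynomial ring $k[y_0,\dots,y_n]$, so it is
injective. We get a minimal toric monad of size $m$ and rank
$$\sum_{j=0}^{m-1}(n+1-j)-m=f(n,m).$$
Thus the bound is attained for every $m\le n$. The monad of $N_{c,c'}$ has rank
$f(n,2)-1$, so the term $\eps(\MM)$ cannot be dropped.

\subsection{A family of rank $2n$}
Let $n\ge3$. In \eqref{eq:shape} take
$$d=e_0+\dots+e_n,\qquad J=\{e_0,\dots,e_n\},\qquad
J'=\{d-2e_0,\dots,d-2e_n\}.$$
The first map has the entries $x_0,\dots,x_n$, and the second one has
$x_0^2,\dots,x_n^2$ among its entries. So we get a monad of rank $2n$ for every
nonzero $\la\in k^{n+1}$ with $\sum\la_i=0$. The elements of $J\cup J'$ are
pairwise incomparable. By Lemma \ref{lmm:hom}, the bundles $E^\la$ are
indecomposable, and their isomorphism classes correspond to the points of
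$\PP^{n-1}$. Hence there are at least $n-1$ parameters in rank $2n$, while for
$n\ge5$ there is only one in rank $2n-1$ by Proposition \ref{prp:one}.

\end{document}
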